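\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
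\newcommand{\td}{\mathfrak{t}_{d+1}}
\newcommand{\fGd}{\mathfrak{G}_{d+1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Eu}{\mathrm{Eu}}

\begin{document}

\title[Generators for the symmetry algebra on the sphere]{Generators for the symmetry algebra of the generic superintegrable system on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum superintegrable systems, symmetry algebra, Gaudin subalgebras, Racah operators, number of generators}
\subjclass[2020]{81R12, 17B81, 33C80, 16S15}

\begin{abstract}
We study the algebra generated by the second-order symmetries of the quantum system on the $d$-sphere with potential $\sum_{k=1}^{d+1}(\frac14-\ga_k^2)/y_k^2$. Iliev represented two of its Gaudin subalgebras by multivariable Racah operators, and used a third one to generate the whole algebra. We prove that for $d\geq3$ the first two suffice if and only if $\ga_1\neq\pm1$. For all values of the parameters, we determine which sets of standard symmetries generate the algebra. Generically, every spanning tree does, which gives $d$ generators in place of $2d-1$. Finally, if no $\ga_k$ equals $\pm1$, we show that the smallest number of generators is exactly $\max\{2,\#\{k:\ga_k=0\}\}$ in every dimension $d\geq 2$.
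\end{abstract}
\maketitle

\section{Introduction}\label{se1}

Fix $d\geq2$ and real parameters $\ga_1,\dots,\ga_{d+1}$. The generic superintegrable system on the sphere $y_1^2+\cdots+y_{d+1}^2=1$ has the Hamiltonian
\begin{equation}\label{1.1}
\cH=\sum_{1\leq i<j\leq d+1}(y_i\pd_{y_j}-y_j\pd_{y_i})^2+\sum_{k=1}^{d+1}\frac{b_k}{y_k^2},\qquad b_k=\frac14-\ga_k^2.
\end{equation}
Each pair of indices $i\neq j$ provides a symmetry
\begin{equation}\label{1.2}
L_{ij}=(y_i\pd_{y_j}-y_j\pd_{y_i})^2+\frac{b_iy_j^2}{y_i^2}+\frac{b_jy_i^2}{y_j^2}.
\end{equation}
These $\binom{d+1}{2}$ operators generate an associative algebra $\td$, called the \emph{symmetry algebra}.

Kalnins, Miller and Post \cite{KMP1,KMP2} related the cases $d=2,3$ to the Racah and Wilson polynomials in one and two variables. Iliev \cite{I1} treated arbitrary $d$. His main theorem expresses the action of two Gaudin subalgebras $\fGd$ and $\fGd^\tau$ on Jacobi polynomials through the algebra $\cR_{d-1}$ of Racah operators and variables from \cite{GI}. To reach the remaining symmetries, he added a third Gaudin subalgebra and showed that $2d-1$ of the operators \eqref{1.2} generate $\td$, provided that $\ga_k\neq\pm1$ for all $k$. Sets of $2d-1$ generators are also used in \cite{I2}, and in \cite{IX} for a discrete version of the system.

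Other descriptions of $\td$ also go beyond the two Gaudin subalgebras. For $d=3$, Post \cite{P} found that the quadratic relations close only after a further shift operator is included. De Bie and van de Vijver \cite{DV} gave explicit difference operators for all generators of the higher rank Racah algebra of \cite{DGVV}, using additional Racah operators with shifted indices. Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet \cite{CGPV} presented the diagonal centralizer of $\mathfrak{sl}_2$ with a generator for every pair of indices.

Our aim is to find out exactly how much is needed to generate $\td$. We prove three results.
\begin{enumerate}[(1)]
\item For $d\geq3$, the algebras $\fGd$ and $\fGd^\tau$ generate $\td$ if and only if $\ga_1\neq\pm1$ (Theorem~\ref{th4.1}). In this case, the description by $\cR_{d-1}$ in the main theorem of \cite{I1} extends from the two subalgebras to all of $\td$.
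\item For all real parameters, we characterize the graphs whose edges index a generating set of operators \eqref{1.2} (Theorem~\ref{th3.3}). For generic parameters, these are the connected graphs.
\item If $\ga_k\neq\pm1$ for all $k$, which is the standing assumption in \cite{I1}, then the smallest number of generators of $\td$ is $\max\{2,\ka\}$, where $\ka$ is the number of vanishing $\ga_k$ (Theorem~\ref{th7.3}). Thus the generic symmetry algebra has two generators in every dimension.
\end{enumerate}
The first two results come from explicit identities. The third is an existence theorem, and the generators that it provides have high order.

Section~\ref{se2} collects the relations in $\td$. Graphs are treated in Section~\ref{se3}, and the Gaudin subalgebras in Section~\ref{se4}. In Section~\ref{se5} we bound the spaces of derivations of $\td$, and in Section~\ref{se6} we show that two generic elements of suitable orders generate a subalgebra of finite codimension. These two facts are combined in Section~\ref{se7}.

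\section{Symmetry algebra}\label{se2}

All algebras and subalgebras are unital. Put $z_i=y_i^2$. By \cite[Section 2]{I1}, a gauge transformation turns $L_{ij}$ into $4t_{ij}$ plus a constant, where
\[
t_{ij}=z_iz_j(\pd_{z_i}-\pd_{z_j})^2+[(\ga_i+1)z_j-(\ga_j+1)z_i](\pd_{z_i}-\pd_{z_j}).
\]
We regard $\td$ as the real algebra generated by the $t_{ij}$ on the hyperplane $z_1+\cdots+z_{d+1}=1$. The material in this section is known in other normalizations, see \cite{CGPV,DGVV}.

The operators $\mathsf e_i=z_i$, $\mathsf h_i=2z_i\pd_{z_i}+\ga_i+1$ and $\mathsf f_i=-z_i\pd_{z_i}^2-(\ga_i+1)\pd_{z_i}$ form an $\mathfrak{sl}_2$-triple. The components of the vector
\[
J_i=\tfrac12\bigl(-\sqrt{-1}\,(\mathsf e_i+\mathsf f_i),\ \mathsf f_i-\mathsf e_i,\ -\sqrt{-1}\,\mathsf h_i\bigr)
\]
satisfy $[J_i^a,J_i^b]=\epsilon_{abc}J_i^c$, with summation over repeated vector indices. For distinct $i,j,k$ we set
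\begin{gather*}
c_i=J_i\cdot J_i=\tfrac14(1-\ga_i^2),\qquad F_{ijk}=J_i\cdot(J_j\times J_k),\\
T_{ij}=J_i\cdot J_j=\tfrac12t_{ij}-\tfrac14(\ga_i+1)(\ga_j+1).
\end{gather*}
Let $U$ be the complex algebra generated by all $J_i^a$. It is the tensor product of the algebras $U(\mathfrak{sl}_2)/(J\cdot J-c_i)$, since these act faithfully on their Verma modules. Let $A\subset U$ be the centralizer of $J_1+\cdots+J_{d+1}$.

\begin{Proposition}\label{pr2.1}
The $T_{ij}$ generate $A$, and $A\cong\td\otimes\Cset$. Moreover:
\begin{enumerate}[{\rm (i)}]
\item There is an anti-automorphism of $A$ fixing every $T_{ij}$.
\item If $c_i=0$ for all $i\notin S$, there is an endomorphism $\pi_S$ of $A$ which fixes $T_{ij}$ for $i,j\in S$ and annihilates all other $T_{ij}$.
\item If elements $a_i$ of a commutative $\Cset$-algebra satisfy $a_i(a_i+1)=-c_i$, then $T_{ij}\mapsto-a_ia_j$ extends to a homomorphism on $A$.
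\end{enumerate}
\end{Proposition}

\begin{proof}
Filter $U$ by the degree in the $J_i^a$. Then $\operatorname{gr}A$ is the ring of $SO_3$-invariants of $d+1$ isotropic vectors, which is generated by scalar and triple products. Since $F_{ijk}=[T_{ij},T_{ik}]$, the $T_{ij}$ generate $A$. The elements of $A$ commute with $\sum z_i$ and with dilations, so they restrict faithfully to the hyperplane $\sum z_i=1$. For (i), send $J_i\mapsto-J_i$. For (ii), send $J_i\mapsto0$ when $i\notin S$. For (iii), let $A$ act on the top weight space of a tensor product of Verma modules with highest weights $2a_i$.
\end{proof}

In particular, a subset of $\td$ generates $\td$ if and only if it generates $A$. We write $\{a,b\}=ab+ba$, and we use throughout the abbreviations
\[
X=T_{12},\qquad Y=T_{23},\qquad Z=T_{13},\qquad F=F_{123}.
\]

\begin{Proposition}\label{pr2.2}
For distinct indices, $[T_{ij},T_{kl}]=0$ and
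\begin{align}
[T_{ij},T_{ik}]&=-[T_{ij},T_{jk}]=F_{ijk},\label{2.1}\\
[T_{ij},F_{ijk}]&=T_{jk}(T_{ij}+c_i)-(T_{ij}+c_j)T_{ik},\label{2.2}\\
[T_{kl},F_{ijk}]&=T_{ik}T_{jl}-T_{il}T_{jk}.\label{2.3}
\end{align}
The following relations hold as well, together with all their relabelings:
\begin{align}
F^2&=c_1c_2c_3-c_3(X^2-X)-c_1(Y^2-Y)-c_2(Z^2+Z)\notag\\
&\qquad+(Z+1)\{X,Y\}+(Y-X)F,\label{2.4}\\
FF_{234}&=(c_2c_3-Y^2+Y)T_{14}-c_3T_{24}X-c_2T_{34}Z\notag\\
&\qquad+T_{34}YX+T_{24}YZ.\label{2.5}
\end{align}
\end{Proposition}

\begin{proof}
We have $[T_{ij},J_i]=J_i\times J_j$, and hence
$[T_{ij},J_i\times J_j]=J_j(T_{ij}+c_i)-(T_{ij}+c_j)J_i$.
These two formulas give \eqref{2.1}--\eqref{2.3}. For $K=J_2\times J_3$, expanding a product of two $\epsilon$-symbols gives
\[
K^aK^b=\de_{ab}(c_2c_3-Y^2+Y)-c_3J_2^bJ_2^a-c_2J_3^bJ_3^a+J_3^bYJ_2^a+J_2^bYJ_3^a.
\]
Contraction with $J_1^aJ_4^b$ yields \eqref{2.5}. For \eqref{2.4}, contract with $J_1^aJ_1^b$. The second and third terms become $-c_3(X^2-X)$ and $-c_2(Z^2-Z)$. The last one becomes $J_1^aXYJ_3^a=ZXY-XF+YX-c_2Z$. The fourth is obtained from this expression by exchanging the indices $1$ and $3$.
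\end{proof}

If we put $\cT_{ij}(a)=[T_{ij},[T_{ij},a]]+\{T_{ij},a\}+(c_i+c_j)a$, then \eqref{2.2} takes the form
\begin{equation}\label{2.6}
\cT_{ij}(T_{jk})=(T_{ij}+c_j)(T_{ik}+T_{jk}).
\end{equation}
Let $A_m$ be the subalgebra generated by the $T_{ij}$ with $i,j\leq m$. The element $H_m=\sum_{i<j\leq m}T_{ij}$ is central in $A_m$, and we set $C=2H_3+c_1+c_2+c_3$. The derivation of \eqref{2.6} remains valid for the three vectors $J_1+J_2$, $J_3$, $J_4$, and gives Dirac's identity for vector operators in the form
\begin{equation}\label{2.7}
[C,[C,T_{34}]]+2\{C,T_{34}\}=4(Y+Z+c_3)(H_4-H_3).
\end{equation}
Finally, suppose that $c_1=c_2=c\neq0$. The quotient of $A_3$ by the ideal generated by $X+c$ is commutative, and \eqref{2.4} and \eqref{2.2} give there
\begin{equation}\label{2.8}
(Y+Z)^2+(Y+Z)+c_3=0,\qquad YZ=-c(Y+Z+c_3).
\end{equation}

\section{Generators and graphs}\label{se3}

The Hamiltonian is not among the given elements in the next two propositions.

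\begin{Proposition}\label{pr3.1}
If $c_2\neq0$ and $c_1,c_2,c_3$ are not all equal, then $T_{13}$ is a noncommutative polynomial of degree at most five in $T_{12}$ and $T_{23}$.
\end{Proposition}

\begin{proof}
By symmetry we may assume that $c_1\neq c_2$. Put $\bar X=X+c_2$ and $\bar Y=Y+c_2$, so that $F=\bar Y\bar X-\bar X\bar Y$. Consider the following polynomials in $X$ and $Y$:
\begin{gather*}
P=Y(X+c_1)-[X,F],\qquad Q=X(Y+c_3)+[Y,F],\\
R=c_1c_2c_3-c_3(X^2-X)-c_1(Y^2-Y)+\{X,Y\}+(Y-X)F-F^2.
\end{gather*}
By \eqref{2.2} and \eqref{2.4}, we have $P=\bar XZ$, $Q=\bar YZ$ and $R=c_2(Z^2+Z)-Z\{X,Y\}$. Hence
\[
c_2PZ=\bar XR+P\{X,Y\}-c_2P.
\]
On the other hand, $P=(Y+F)\bar X+(c_1-c_2)(\bar Y-c_2)-\bar XF$, so that
\[
PZ=(Y+F)P+(c_1-c_2)(Q-c_2Z)-\bar X(\bar YP-\bar XQ).
\]
Eliminating $PZ$, we obtain
\begin{equation}\label{3.1}
\begin{split}
c_2^2(c_1-c_2)Z={}&c_2\bigl((Y+F+1)P+(c_1-c_2)Q-\bar X(\bar YP-\bar XQ)\bigr)\\
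&-P\{X,Y\}-\bar XR,
\end{split}
\end{equation}
which proves the statement.
\end{proof}

\begin{Proposition}\label{pr3.2}
If $c_2=c_3=c\neq0$, then $T_{14}$ lies in the algebra $B$ generated by $T_{12}$, $T_{23}$ and $T_{34}$.
\end{Proposition}

\begin{proof}
Let $u$ and $v$ be the classes of $T_{14}$ and $T_{24}$ in the $B$-bimodule $A/B$. Put $\bar Y=Y+c$, and note that it commutes with $u$. By \eqref{2.2} and Proposition~\ref{pr2.1}(i), we have $Z\bar Y\in B$ and $\bar Yv=v\bar Y=0$. Set
\[
g=vX\bar Y=-vF,\qquad g'=\bar YXv=Fv.
\]
Then $\bar Yg=g'\bar Y=0$. Relation \eqref{2.3} for $[T_{24},F]$ gives $g+g'=-Yu$, and so $g\bar Y=-Y\bar Yu$. The same relation for $[T_{34},F]$ shows that $T_{24}Z$ has class $Yu$. Therefore $T_{24}YZ=T_{24}(ZY-F)$ has class $Y^2u+g$. Multiplying \eqref{2.5} on the right by $\bar Y$, we get
\[
0=(c^2+Y)\bar Yu-cg+g\bar Y=c^2\bar Yu-cg.
\]
Thus $g=c\bar Yu$ commutes with $\bar Y$, and $g\bar Y=\bar Yg=0$. This means that $Y\bar Yu=\bar Y^2u=0$. Since $\bar Y-Y=c$, we find $\bar Yu=0$ and $g=0$. The anti-automorphism exchanges $g$ and $g'$, so $g'=0$ as well. Hence $Yu=0$, and $u=0$.
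\end{proof}

For a graph $G$ on the vertices $1,\dots,d+1$, let $G[S]$ denote the subgraph induced on $S$. We put
\[
N=\{i:\ga_i\neq\pm1\}=\{i:c_i\neq0\}.
\]

\begin{Theorem}\label{th3.3}
The operators $t_{ij}$ indexed by the edges of $G$ generate $\td$ if and only if the following two conditions hold.
\begin{enumerate}[{\rm (i)}]
\item The graph $G[S]$ is connected for every nonempty $S\supseteq N$.
\item If $|N|\geq3$ and $\ga_i^2$ is the same for all $i\in N$, then $G[N]$ is not bipartite.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $B\subset A$ be the subalgebra generated by these operators. If (i) fails, write $S=S_1\sqcup S_2$ with no edges between the two nonempty parts. Then $\pi_S(B)$ commutes with $\sum_{i\in S_1}z_i$, while $\pi_S(A)$ does not. If (ii) fails, let $c$ be the common value of the $c_i$ on $N$. Apply Proposition~\ref{pr2.1}(iii) in $\Cset[a]/(a^2+a+c)$, with $a_i=a$ on one part of $G[N]$, $a_i=-1-a$ on the other part, and $a_i=0$ off $N$. Every edge is mapped into $\Cset$, while a pair of vertices in the same part is not. In both cases $B\neq A$.

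Assume now (i) and (ii). If $N$ is empty, then $G$ is complete by (i), so let $N$ be nonempty. Let $\Gamma\supseteq G$ be the graph of all pairs $ij$ with $T_{ij}\in B$. It has two properties.
\begin{enumerate}[(a)]
\item If $i,j,k$ is a path, $j\in N$, and $c_i,c_j,c_k$ are not all equal, then $ik$ is an edge.
\item If $i,j,k,l$ is a path and $j,k\in N$, then $il$ is an edge.
\end{enumerate}
Property (a) is Proposition~\ref{pr3.1}, and (b) for $c_j=c_k$ is Proposition~\ref{pr3.2}. If $c_j\neq c_k$, then (a) provides the edges $ik$ and $jl$, and applies again to one of the paths $i,k,l$ and $i,j,l$.

We claim that $\Gamma[N]$ is complete. This is clear when $|N|\leq2$. Otherwise $\Gamma[N]$ contains a triangle. Indeed, if some edge of $G[N]$ joins different values of $c_i$, apply (a) to this edge and an adjacent one. If there is no such edge, then $G[N]$ has an odd cycle by (ii), and (b) shortens it to a triangle. Next, by (b), a vertex adjacent to one vertex of a clique of size at least three in $\Gamma[N]$ is adjacent to all of them. The claim follows, because $G[N]$ is connected.

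By (i), each vertex outside $N$ has a neighbor in $N$. Property (a) joins it first to all of $N$, and then to every other vertex outside $N$. Hence $B=A$.
\end{proof}

\begin{Remark}\label{re3.4}
Suppose that $\ga_i\neq\pm1$ for all $i$. If the couplings $b_i$ are not all equal, the minimal generating sets of operators $t_{ij}$ are exactly the spanning trees, and have $d$ elements. If the $b_i$ are all equal, one more edge, closing an odd cycle, is necessary and sufficient. The generating set in \cite[Proposition 2.3]{I1} has $2d-1$ elements.
\end{Remark}

\section{Gaudin subalgebras and Racah operators}\label{se4}

Let $\tau$ be the cycle $(1,2,\dots,d+1)$. The commutative algebras $\fGd$ and $\fGd^\tau$ are generated, respectively, by the elements
\[
\cM_j=\sum_{j\leq k<l\leq d+1}t_{kl}\qquad\text{and}\qquad
\cM_j^\tau=\tau(\cM_j)=\cM_{j+1}+\sum_{k>j}t_{1k},
\]
where $j=1,\dots,d$. Both expressions are understood to vanish for $j>d$. Thus
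\begin{equation}\label{4.1}
t_{1j}=\cM^\tau_{j-1}-\cM_j^\tau-\cM_j+\cM_{j+1},\qquad j=2,\dots,d+1.
\end{equation}

Suppose that all $\ga_j>-1$. Let $\{P_\nu^\tau\}_{\nu\in\Nset_0^d}$ be the Jacobi polynomials on the simplex which diagonalize $\fGd^\tau$, normalized as in \cite[(3.4), (5.3)]{I1}. They form a basis of the space of all polynomials. For $0\leq j\leq d$ put
\[
\hat\nu_j=\sum_{k>d-j}\nu_k,\qquad \hat\beta_j=\ga_1+j+\sum_{k>d+1-j}\ga_k,\qquad w_j=\hat\nu_j(\hat\nu_j+\hat\beta_j).
\]
Let $\cL_j=\cL_j(\hat\nu;\hat\beta)$ be the Racah difference operators of \cite{GI}, see \cite[(4.6)]{I1}. The algebra $\cR_{d-1}$ is generated by $w_1,\dots,w_{d-1}$ and $\cL_1,\dots,\cL_{d-1}$. The function $w_d$ depends only on the total degree of $P_\nu^\tau$, and commutes with $\cR_{d-1}$. By \cite[Theorem 5.3]{I1},
\begin{equation}\label{4.2}
\cM_i^\tau P_\nu^\tau=-w_{d+1-i}P_\nu^\tau,\qquad \cM_jP_\nu^\tau=\cL_{d+1-j}P_\nu^\tau
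\end{equation}
for $1\leq i\leq d$ and $2\leq j\leq d$. Note that $\cM_1=\cM_1^\tau$.

\begin{Theorem}\label{th4.1}
For $d\geq3$ the following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\ga_1\neq\pm1$.
\item The subalgebras $\fGd$ and $\fGd^\tau$ generate $\td$.
\end{enumerate}
If all $\ga_j>-1$, they are also equivalent to the following one.
\begin{enumerate}
\item[{\rm (iii)}] For every $M\in\td$ there is a noncommutative polynomial $\widehat M$ in $w_d$ and the generators of $\cR_{d-1}$, with constant coefficients, such that $MP_\nu^\tau=\widehat MP_\nu^\tau$ for all $\nu\in\Nset_0^d$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{4.1}, the algebra $B$ generated by $\fGd$ and $\fGd^\tau$ is also generated by $\fGd$ and the $t_{1j}$. Suppose that $\ga_1=\pm1$, and let $S=\{2,\dots,d+1\}$. Then $\pi_S(B)$ is generated by $\cM_2,\dots,\cM_d$, so it is commutative. Since $\pi_S(F_{234})\neq0$, condition (ii) fails.

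Suppose that $\ga_1\neq\pm1$. The star with center $1$ satisfies condition (i) of Theorem~\ref{th3.3}. It is therefore enough to find, when $|N|\geq3$, two indices $j,k\in N\setminus\{1\}$ with $t_{jk}\in B$. Let $j<k$ be the two largest elements of $N$. For $l\notin N$, Proposition~\ref{pr3.1} applied to the path $j,1,l$ gives $t_{jl}\in B$. Hence
\[
t_{jk}=\cM_j-\cM_{j+1}-\sum_{l>j,\ l\notin N}t_{jl}\in B.
\]

Differential operators in $z$ commute with difference operators in $\nu$. By \eqref{4.2}, a word in the $\cM_i^\tau$ and $\cM_j$ therefore acts on $P_\nu^\tau$ as the reversed word in the $-w_{d+1-i}$ and $\cL_{d+1-j}$. Since $\td$ acts faithfully on polynomials, (ii) and (iii) are equivalent.
\end{proof}

\begin{Remark}\label{re4.2}
For $d=2$, the two subalgebras contain a spanning set for $t_{12},t_{13},t_{23}$, and so they always generate. For any $d$, the operator $t_{1j}$ acts as
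\[
w_{d+1-j}-w_{d+2-j}+\cL_{d-j}-\cL_{d+1-j},\qquad\text{where }\cL_0=\cL_{-1}=0.
\]
If $\ga_1^2\neq1$ and $\ga_j^2\neq\ga_1^2$, then \eqref{3.1}, with $1,2,3$ replaced by $j,1,k$, gives an explicit polynomial $\widehat M$ for $M=t_{jk}$.
\end{Remark}

\section{Derivations of the symmetry algebra}\label{se5}

In this section we assume that all $c_i\neq0$. From now on, modules and bimodules over the algebras $A_m$ are complex and finite dimensional, and a \emph{character} is a one-dimensional module. Let $\Bbbk\subset\Cset$ be the algebraic closure of $\Qset(\ga_1,\dots,\ga_{d+1})$, and put
\[
\ka_m=\#\{i\leq m:\ga_i=0\},\qquad r_m=\max\{2,\ka_m+1\}.
\]
For a bimodule $E$, let $\de_m(E)$ be the dimension of the space of derivations $A_m\to E$. Let $\ep_m(E)$ be the dimension of the space $E^{A_m}$ of elements commuting with $A_m$. By left exactness, each of these numbers is at most the sum of its values on the composition factors of $E$.

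The simple $A_m$-bimodules are the spaces $E=\Hom(V',V)$, where $V$ and $V'$ are simple modules. Let $h$ and $h'$ be the scalars by which $H_m$ acts on them; we call these the \emph{energies}. Every derivation $D$ satisfies
\begin{equation}\label{5.1}
(h-h')D(a)=[a,D(H_m)].
\end{equation}
Thus $D$ is inner if $h\neq h'$, and $D(H_m)\in E^{A_m}$ if $h=h'$. Passing to dual modules by Proposition~\ref{pr2.1}(i) exchanges the roles of $V$ and $V'$.

\begin{Lemma}\label{le5.1}
Suppose that $F_{123}$ vanishes on an $A_m$-module. Then $A_3$ acts commutatively, and $T_{13}$, $T_{23}$ generate the unit ideal in its image. Moreover, $A_m$ acts commutatively.
\end{Lemma}

\begin{proof}
If we impose $Y=Z=0$, then \eqref{2.2} gives $X=0$, and \eqref{2.4} gives $c_1c_2c_3=0$. This proves the first statement. For $l>3$, relation \eqref{2.3} gives $ZT_{2l}=YT_{1l}=XT_{3l}$. Commuting with $X$, we get $ZF_{12l}=YF_{12l}=0$, and so $F_{12l}=0$. Changing one index at a time, we see that all $F_{ijk}$ vanish.
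\end{proof}

\begin{Lemma}\label{le5.2}
Let $\chi,\chi'$ be characters of $A_m$, where $m\geq3$, and let $E=\Hom(\chi',\chi)$.
\begin{enumerate}[{\rm (i)}]
\item All values $\chi(T_{ij})$ lie in $\Bbbk$.
\item If $\chi=\chi'$, then $\de_m(E)\leq\max\{1,\ka_m\}$. If also $m=3$, $\ka_3=0$ and $\chi(C)\neq0$, then $\de_3(E)=0$.
\item If $\chi\neq\chi'$, then $\de_m(E)\leq2$. If they agree on $A_3$, then $\de_m(E)=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A derivation $D$ defines an extension of $\chi'$ by $\chi$. If $D(F)=0$, then $A_m$ acts commutatively on this extension by Lemma~\ref{le5.1}. For $\chi\neq\chi'$ the extension then splits, and $D$ is inner. Since $D(F)=0$ whenever the characters agree on $A_3$, this proves (iii).

For $\chi=\chi'$, a derivation is a lift of $\chi$ to the ring of dual numbers. We denote the derivation by a dot, and the image of $T_{ij}$ by the same letter. Then \eqref{2.4} holds with $F=0$, and
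\begin{equation}\label{5.2}
(T_{ij}+c_i)T_{jk}=(T_{ij}+c_j)T_{ik},\qquad T_{ik}T_{jl}=T_{il}T_{jk}.
\end{equation}

Suppose first that some $\chi(T_{ij})$ vanishes, say $\chi(T_{23})=0$. Then \eqref{5.2} and Lemma~\ref{le5.1} give $\chi(T_{2k})=-c_2$ and $\chi(T_{3k})=-c_3$ for all $k\neq2,3$. The second relation in \eqref{5.2} forces $m=3$. From \eqref{2.4} we get $c_1=c_2+c_3$, so $\chi(C)=0$. Differentiating \eqref{5.2} gives $\dot T_{12}=\dot T_{13}=-\dot T_{23}$. This proves (i) and (ii) in this case.

Otherwise all $T_{ij}$ are units. By \eqref{5.2}, we can write $T_{ij}=-a_ia_j$ and $c_i=-a_i(a_i+s)$ for some dual numbers $a_i$ and $s$. Relation \eqref{2.4} becomes
\[
(1-s^2)(s+a_i+a_j+a_k)=0.
\]
If $1-s^2$ is a unit, then $2T_{ij}=c_k-c_i-c_j$, and the derivation is zero. If not, a change of signs makes the constant term of $s$ equal to $1$. The constant terms $\alpha_i\neq 0$ of the $a_i$ then lie in $\Bbbk$, and
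\[
(2\alpha_i+1)\dot a_i+\alpha_i\dot s=0,\qquad (2\alpha_i+1)^2=\ga_i^2.
\]
If $\ka_m>0$, then $\dot s=0$, and $\dot a_i=0$ unless $\ga_i=0$. If $\ka_m=0$, the derivation is determined by $\dot s$. Moreover, $\dot s\neq0$ forces $1+\alpha_1+\alpha_2+\alpha_3=0$, and then $\chi(C)=-(\alpha_1+\alpha_2+\alpha_3)(1+\alpha_1+\alpha_2+\alpha_3)=0$.
\end{proof}

We call a simple $A_3$-bimodule \emph{diagonal} if $C$ acts on its two sides by the same nonzero scalar. The next proof begins with the usual highest weight construction for the Racah algebra, compare \cite{HB}.

\begin{Lemma}\label{le5.3}
Let $E=\Hom(W',W)$ be a simple $A_3$-bimodule. Put $\varphi(E)=\ep_3(E)$ if $E$ is diagonal, and $\varphi(E)=\ep_2(E)$ otherwise.
\begin{enumerate}[{\rm (i)}]
\item We have $\de_3(E)+\varphi(E)\leq r_3\dim E$.
\item This inequality is strict if $\ka_3=0$, $W=W'$ and $E$ is diagonal.
\item If no eigenvalue of $X$ on $W$ lies in $\Bbbk$, then $\de_3(E)+\ep_2(E)<2\dim E$.
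\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\theta(\zeta)=\frac12(\frac14-\zeta^2-c_1-c_2)$. The map $\cT_{12}$ is a polynomial $\cT(x,x')$ in the left and right multiplications by $X$, and
\begin{equation}\label{5.3}
\cT(x,\theta(\zeta))=(x-\theta(\zeta+1))(x-\theta(\zeta-1)).
\end{equation}
In any $A_3$-module, choose an eigenvalue $\theta(\zeta)$ of $X$ with $\operatorname{Re}\zeta$ maximal. Let $u$ be a corresponding joint eigenvector of $X$ and $H_3$. Since $X-\theta(\zeta+1)$ is invertible, \eqref{2.6} and \eqref{5.3} give $(X-\theta(\zeta-1))Yu\in\Cset u$. Applying $\cT_{23}(X)=(Y+c_2)(H_3-Y)$ to the vectors $Y^ju$, we find by induction that
\begin{equation}\label{5.4}
(X-\theta(\zeta-j))Y^ju\in\operatorname{span}\{u,Yu,\dots,Y^{j-1}u\}.
\end{equation}
Hence $A_3u=\Cset[Y]u$. In particular, simple modules are cyclic over $\Cset[Y]$ and, by symmetry, over $\Cset[X]$. With $p=\dim W$ and $p'=\dim W'$, this gives $\ep_2(E)\leq\min\{p,p'\}$. Note also that $p\geq2$ in (iii), by Lemma~\ref{le5.2}(i). If the energies differ, then $\de_3(E)=pp'$ and we are done. Assume that both are equal to $h$.

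Choose $\zeta$ as above for $W\oplus W'$. Put $e=1$ if $\theta(\zeta)$ is an eigenvalue on both modules, and $e=0$ otherwise. We claim that
\begin{equation}\label{5.5}
\de_3(E)\leq pp'+e+1.
\end{equation}
By duality we may assume here that $\theta(\zeta)$ has an eigenvector $u'\in W'$. Let $\cE\subset\operatorname{Ext}^1(W',W)$ consist of the extensions in which $u'$ lifts to a joint eigenvector of $X$ and $H_3$. It is defined by the conditions $D(H_3)=0$ and $D(X)u'\in(X-\theta(\zeta))W$, so its codimension is at most $\ep_3(E)+e$. The inner derivations have dimension $pp'-\ep_3(E)$, and therefore $\de_3(E)\leq pp'+e+\dim\cE$. Two independent classes in $\cE$ would give an extension of $W'$ by $W\oplus W$ generated by the lifted eigenvector. This extension would be cyclic over $\Cset[Y]$, which is impossible because its submodule $W\oplus W$ is not. This proves \eqref{5.5}.

Statement (ii) follows from \eqref{5.5} when $p\geq2$, and from Lemma~\ref{le5.2}(ii) when $p=1$. In (iii), we have $e=\ep_2(E)=0$ if $p'=1$. Thus \eqref{5.5} proves (iii) unless $p=p'=2$ and $e=1$. In that case $\zeta\notin\Bbbk$. By \eqref{5.4}, a nonsplit extension in $\cE$ would have four distinct eigenvalues of $X$, contrary to $e=1$. Hence $\cE=0$, and $\de_3(E)+\ep_2(E)\leq7$.

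Statement (i) follows from \eqref{5.5} if $pp'\geq3$, and from Lemma~\ref{le5.2}(ii) if $W=W'$ is a character. In the remaining cases, $\ep_3(E)=0$ and $\ep_2(E)\leq1$. Every derivation then annihilates $H_3$, so (i) can fail only if $(D(X),D(Y))$ takes all values in $E^2$. Suppose that it does. Applying to \eqref{2.6} the derivations which annihilate $T_{ij}$, we see that $\cT_{12}$, $\cT_{23}$ and $\cT_{13}$ vanish on $E$.

If $pp'=2$, let $\chi$ be the one-dimensional module. None of the $T_{ij}$ is scalar on the other module, so its trace there is $2\chi(T_{ij})-1$. Summing over the three pairs gives $2h=2h-3$, which is absurd.

If $pp'=1$ and (i) fails, then $C=0$, and the two characters agree on $X$. From $\cT_{12}=0$ we get $2X+c_1+c_2=0$. Hence $Y+Z=-c_3/2\neq0$, and \eqref{2.6} shows that $c_1=c_2=-X$. Call this number $c$. By \eqref{2.8}, $c_3=-2$, and the two values $y\neq y'$ of $Y$ satisfy $y+y'=1$ and $yy'=c$. But then $\cT_{23}$ acts on $E$ by $(y-y')^2+y+y'+c-2=-3c\neq0$, a contradiction.
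\end{proof}

\begin{Lemma}\label{le5.4}
Let $m\geq3$, and let $E=\Hom(V',V)$ be a simple $A_{m+1}$-bimodule with $\dim E>1$. If a derivation $D:A_{m+1}\to E$ vanishes on $A_m$ and $D(T_{m,m+1})\in E^{A_m}$, then $D=0$. Consequently,
\begin{equation}\label{5.6}
\de_{m+1}(E)+\ep_m(E)\leq\de_m(E)+\ep_{m-1}(E).
\end{equation}
\end{Lemma}

\begin{proof}
Put $n=m+1$ and $u_i=D(T_{in})$. For distinct $i,j,l\leq m$, the element $u_i$ commutes with $T_{jl}$, and $u_i+u_j$ commutes with $T_{ij}$. Since $u_m\in E^{A_m}$, every $u_i$ commutes with every $T_{jm}$.

Fix distinct $i,j<m$. Applying $D$ to \eqref{2.3} gives
\[
T_{ij}u_m=T_{im}u_j=T_{jm}u_i.
\]
Commuting with $T_{im}$ and $T_{jm}$, we see that $F_{ijm}$ annihilates $u_i$, $u_j$ and $u_m$. Commuting with $T_{ij}$ then gives $T_{im}[T_{ij},u_j]=0$. By \eqref{2.2}, $u_j$ commutes with $(T_{im}+c_m)T_{ij}$, so $c_m[T_{ij},u_j]=0$. Thus all $u_i:V'\to V$ are $A_m$-linear, and $T_{jl}u_i=T_{il}u_j$ for all distinct $i,j,l\leq m$. By Lemma~\ref{le5.1}, $A_m$ acts commutatively on the sum $V_0$ of their images.

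We show that $V_0$ is an $A_n$-submodule. Write $\equiv$ for congruence modulo $\Hom(V',V_0)$. We have $D(F_{ijn})=[T_{ij},u_i]=0$. Applying $D$ to the relations for $[T_{in},T_{jn}]$, $[T_{in},F_{ijn}]$ and $[T_{ln},F_{ijn}]$, we obtain
\[
T_{in}u_j\equiv T_{jn}u_i,\qquad T_{in}u_j\equiv F_{ijn}u_i,\qquad F_{ijn}u_l\equiv0.
\]
Hence $T_{in}u_jT_{jl}\equiv F_{ijn}u_lT_{ij}\equiv0$. Exchanging $i$ and $j$ gives $T_{in}u_jT_{il}\equiv0$. By the first statement of Lemma~\ref{le5.1}, $T_{in}u_j\equiv0$ for all $i\neq j$. This also holds for $i=j$, because $\sum_iT_{in}=H_n-H_m$ preserves $V_0$.

If $D\neq0$, then $V_0=V$, and $\dim V=1$ by Lemma~\ref{le5.1}. By duality $\dim V'=1$, a contradiction. Finally, we have shown that $D\mapsto D(T_{m,m+1})$ embeds the derivations vanishing on $A_m$ into $E^{A_{m-1}}/E^{A_m}$. This gives \eqref{5.6}.
\end{proof}

\begin{Proposition}\label{pr5.5}
Let $d\geq3$, and let $E=\Hom(V',V)$ be a simple $A$-bimodule.
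\begin{enumerate}[{\rm (i)}]
\item We have $\de_{d+1}(E)\leq\max\{2,\ka_{d+1}\}\dim E$.
\item If the energy of $V$ is not in $\Bbbk$, then $\dim V\geq3$ and $\de_{d+1}(E)<2\dim E$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) By Lemma~\ref{le5.2} we may assume that $\dim E>1$. Number the indices so that the vanishing $\ga_i$ come last. Then $r_d=\max\{2,\ka_{d+1}\}$.

We first consider any simple $A_4$-bimodule $E$ with $\dim E>1$. Using the generalized eigenspaces of $C$, write $E=E_0\oplus E_1$ over $A_3$, where $E_0$ collects the diagonal composition factors. Put $\Phi=E_0^{A_3}\oplus E_1^{A_2}$. By Lemma~\ref{le5.3}(i),
\begin{equation}\label{5.7}
\de_3(E)+\dim\Phi\leq r_3\dim E.
\end{equation}
Let $\cD$ be the space of derivations of $A_4$ vanishing on $A_3$. Let $\eta$ be the codimension in $\cD$ of the subspace where $D(T_{34})\in\Phi$. By Lemma~\ref{le5.4}, this subspace embeds into $\Phi/E^{A_3}$, so
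\begin{equation}\label{5.8}
\de_4(E)+\ep_3(E)\leq\de_3(E)+\dim\Phi+\eta.
\end{equation}
The operator $[C,[C,\cdot\,]]+2\{C,\cdot\,\}$ is invertible on $E_0$. By \eqref{2.7}, $D(T_{34})\in E_1^{A_2}$ whenever $D\in\cD$ and $D(H_4)=0$. If the energies differ, \eqref{5.1} shows that $D(H_4)\in E^{A_3}$; this case needs no estimate, since then $\de_4(E)=\dim E$. If they agree, then $D(H_4)\in E^{A_4}$. Hence $\eta\leq1$, with equality only if $E=\End(V)$ and $E_0\neq0$. In particular $\eta\leq\ep_3(E)$, and \eqref{5.7}, \eqref{5.8} prove (i) for $d=3$.

We claim next that, for $m\geq4$ and every $A_m$-bimodule $E$,
\begin{equation}\label{5.9}
\de_m(E)+\ep_{m-1}(E)\leq r_m\dim E.
\end{equation}
We may assume that $E$ is simple. If the energies differ, then $\de_m(E)=\dim E$ and \eqref{5.9} is clear. If $\dim E=1$, it follows from Lemma~\ref{le5.2}. In the remaining cases, \eqref{5.6} reduces the claim to $m=4$, where it follows from \eqref{5.7} and \eqref{5.8} unless $\eta=1$. Let $\eta=1$. If $\ka_3>0$, then $r_4=r_3+1$, which suffices. If $\ka_3=0$, then \eqref{5.7} is strict by Lemma~\ref{le5.3}(ii), since $E_0$ has a composition factor of the form $\End(W)$. This proves \eqref{5.9}. For $d\geq4$, statement (i) follows from \eqref{5.6} and \eqref{5.9} with $m=d$.

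(ii) Let $h\notin\Bbbk$ be the energy of $V$. Taking traces, we see that some $T_{ij}$ has an eigenvalue outside $\Bbbk$. Renumber the indices so that it is $X$. By \eqref{2.6} and \eqref{5.3}, each generator maps the generalized eigenspace of $X$ for $\theta(\zeta)$ into the sum of those for $\theta(\zeta)$ and $\theta(\zeta\pm1)$. As $V$ is simple, no eigenvalue of $X$ lies in $\Bbbk$. By Lemma~\ref{le5.2}(i), $V$ has no one-dimensional composition factor over any $A_m$ with $m\geq3$. Thus \eqref{5.6} applies to all composition factors of $E$ at every level. Starting from Lemma~\ref{le5.3}(iii), we obtain $\de_{d+1}(E)<2\dim E$.

It remains to exclude $\dim V=2$. In this case no $F_{ijk}$ vanishes on $V$, by Lemma~\ref{le5.1}. Each sum $T_{ij}+T_{jk}+T_{ik}$ commutes with two noncommuting $2\times2$ matrices, so it is scalar. Hence $T_{34}-X$, $T_{14}-Y$ and $T_{24}-Z$ are scalars. Comparing $[X,F]$ and $[T_{34},F]$ by means of \eqref{2.2} and \eqref{2.3}, we get
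\[
(T_{12}+T_{13}+T_{14}+c_1)Y=(T_{12}+T_{23}+T_{24}+c_2)Z.
\]
Both factors in parentheses are scalars, and they vanish because $[Y,Z]\neq0$. The same holds for any four indices. Summing these equations gives $h\in\Bbbk$, a contradiction.
\end{proof}

\section{Symbols and subalgebras of finite codimension}\label{se6}

Let $\cO=\operatorname{gr}A=\bigoplus_j\cO_j$ and $\cY=\operatorname{Spec}\cO$. The domain $\cO$ carries a Poisson bracket of degree $-1$. It is generated by the symbols $\sigma_{ij}\in\cO_2$ of the $T_{ij}$ and $\phi_{ijk}\in\cO_3$ of the $F_{ijk}$. The grading defines an action of $\Cset^*$ on $\cY$, with vertex $0$ and Euler vector field $\Eu$. We write $\iota$ for the action of $-1$.

A product of two $\phi$'s is a Gram determinant in the $\sigma$'s. Therefore $\cO_{2\ell}$ consists of the forms of degree $\ell$ in $\sigma=(\sigma_{ij})$. For the same reason, the fibers of the map $\sigma$ are the orbits of $\iota$, and $d\sigma$ is injective at the points not fixed by $\iota$.

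Let $\xi_x$ be the Hamiltonian vector field of $x\in\cO$, and put $L_p=\{\xi_x(p):x\in\cO\}$. By an \emph{axis} we mean a curve in $\cY$ on which exactly one $\sigma_{ij}$ is nonzero.

\begin{Lemma}\label{le6.1}
The set $\cY\setminus\{0\}$ is a finite union of smooth $\Cset^*$-stable strata $\Sigma$ such that $T_p\Sigma=L_p+\Cset\,\Eu_p$ for $p\in\Sigma$. We have $L_p\neq0$ off the axes. The hypersurface $\sum\sigma_{ij}=0$ has finitely many symplectic leaves.
\end{Lemma}

\begin{proof}
The isotropic cone in $\Cset^3$ is $\Cset^2/\{\pm1\}$. Thus $\cY$ is the quotient of the variety of skew-symmetric matrices $\mu$ of size $d+1$ and rank at most two by the sign changes $\mu_{ij}\mapsto\epsilon_i\epsilon_j\mu_{ij}$. Here $\mu_{ij}$ is the symbol of $y_i\pd_{y_j}-y_j\pd_{y_i}$, the bracket is that of $\mathfrak{so}_{d+1}$, and $\sigma_{ij}$ is a fixed multiple of $\mu_{ij}^2$.

Stratify the matrices $\mu\neq0$ by the set $S$ of nonzero rows, and by the rank of the standard quadratic form on the image of $\mu$. By Witt's theorem, each stratum is open in an orbit of $O(S)\times\Cset^*$. The graph of nonzero entries of $\mu$ is connected on $S$, so the sign changes in $S$ act freely modulo the overall sign. The other sign changes fix $\mu$. Hence the images of the strata are smooth, and $L_p$ is identified with the tangent space to the $O(S)$-orbit. This space is nonzero for $|S|\geq3$. Finally, $\sum\mu_{ij}^2=0$ means that $\mu$ is nilpotent, and there are finitely many nilpotent orbits.
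\end{proof}

Etingof and Schedler \cite[Theorem 1.4 and Remark 1.7]{ES} proved the following. If the associated graded algebra of a nonnegatively filtered algebra is commutative and finitely generated, and its spectrum has finitely many symplectic leaves, then the algebra has finitely many finite-dimensional simple modules. Since $\operatorname{gr}(A/(H_{d+1}-h))=\cO/(\sum\sigma_{ij})$, we conclude that
\begin{equation}\label{6.1}
\text{$A$ has finitely many simple modules of each energy $h\in\Cset$.}
\end{equation}

The second step of the next proof adapts the idea behind Takens' embedding theorem \cite{T}: a generic function, together with its derivatives along a flow, separates points.

\begin{Proposition}\label{pr6.2}
Let $m\geq2$ be even, and let $\ell$ be sufficiently large and prime to $m(m-1)$. The pairs $(x,y)\in\cO_m\times\cO_{2\ell}$ which generate a Poisson subalgebra $\cP$ of finite codimension in $\cO$ form a nonempty Zariski open set, defined over $\Qset$.
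\end{Proposition}

\begin{proof}
Since $\cO$ is generated in degrees $2$ and $3$, the codimension is finite exactly when $\cP$ contains $\cO_j,\dots,\cO_{2j+2}$ for some $j\geq1$. These are open conditions defined over $\Qset$, so it suffices to find one pair.

We find a pair for which $\cP$ separates the points of $\cY$, and the tangent vectors at each $p\neq0$. Then the elements of $\cP$ of positive degree vanish simultaneously only at $0$, so $\cO$ is finite over $\cP$. The morphism $\cY\to\operatorname{Spec}\cP$ is a closed embedding away from the vertex. Hence $\cO/\cP$ is supported at the vertex, and is finite dimensional. Call $p\neq0$ \emph{good} if $\cP$ separates $p$ from all other points and separates the tangent vectors at $p$.

\emph{Step 1. For generic $x$, the set $\cE=\{p\neq0:\xi_x(p)\in\Cset\,\Eu_p\}$ consists of finitely many $\Cset^*$-orbits.}
Let $\rho(p)$ be the rank of the linear map $x\mapsto\xi_x(p)\bmod\Eu_p$ on $\cO_m$. The covectors $dx(p)$ fill out the span of the $d\sigma_{ij}(p)$, so $\rho(p)$ does not depend on $m$. Let $p\in\Sigma$. If $\iota p\neq p$, then $\rho(p)=\dim\Sigma-1$. If $\iota p=p$, then $\iota$ reverses the symplectic form on $L_p$, so its eigenspaces $L_p^+$ and $L_p^-$ have equal dimensions. The vectors $\xi_x(p)$ fill out $L_p^-$, while the fixed locus $\Sigma^\iota$ has tangent space $L_p^++\Cset\,\Eu_p$. Thus $\rho(p)\geq\dim_p\Sigma^\iota-1$. In both cases, the pairs consisting of an element $x$ and an orbit in $\cE$ form a variety of dimension at most $\dim\cO_m$. This proves the claim. We also see that $\rho(p)>0$ off the axes. Fix a generic $x$, and write $\xi=\xi_x$.

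\emph{Step 2. For generic $y$, all nonzero points outside $\cE$ are good.}
Let $M$ exceed the dimensions of $\cY\times\cY$ and of the variety of tangent vectors to $\cY$, and let $\ell\geq2M$. Take $p\notin\cE\cup\{0\}$ and $q\neq p$. Let $p(t)$ and $q(t)$ be their local trajectories under $\xi$, and put $P(t)=\sigma(p(t))$ and $Q(t)=\sigma(q(t))$. The direction of $P(t)$ is not constant. If $\cP$ does not separate $p$ and $q$, then
\begin{equation}\label{6.2}
y(P(t))=y(Q(t))\qquad\text{for all small }t.
\end{equation}
We show that \eqref{6.2} imposes at least $M$ independent linear conditions on $y$.

Suppose that $Q(t)$ is not identically proportional to $P(t)$. Choose $t_1,\dots,t_M$ successively, so that $P(t_i)$ is not a multiple of any $P(t_j)$ with $j<i$, nor of any $Q(t_j)$ with $j\leq i$. Products of linear forms show that the conditions at these times are independent. Suppose instead that $Q(t)=f(t)P(t)$. Then \eqref{6.2} reads $(1-f(t)^\ell)\,y(P(t))=0$, which gives $M$ conditions unless $f^\ell=1$ identically. In that case $q(t)=\lambda\cdot p(t)$ for a constant $\lambda$ with $\lambda^{2\ell}=1$. Both curves are trajectories of $\xi$, which has degree $m-1$, so $\lambda^{m-1}=1$. Hence $\lambda=1$, contrary to $q\neq p$.

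Now let $v\neq0$ be a tangent vector at $p$ which annihilates $\cP$, and let $v(t)$ be its transport by the flow. Then $dy(v(t))=0$. For small $t\neq0$ the point $p(t)$ is not fixed by $\iota$, because at a fixed point $\xi$ lies in $L^-$. Thus $d\sigma(v(t))\neq0$. Forms of degree $\ell$ have independent differentials at $M$ pairwise nonproportional points, so we again get $M$ conditions. By the choice of $M$, a generic $y$ satisfies none of these systems of conditions, for any $(p,q)$ or $(p,v)$.

\emph{Step 3. For generic $y$, the points of $\cE$ off the axes are good.}
These points form finitely many orbits, and $\rho>0$ on them. So the flow of $\xi_y$ moves them out of $\cE$. Since $\xi_y\cP\subset\cP$, this flow locally preserves the set of points which are not good. The claim follows from Step 2.

\emph{Step 4. For generic $x$ and $y$, the points on the axes are good.}
On the axis $\sigma_{ij}\neq0$ we have $x=x_{ij}\sigma_{ij}^{m/2}$ and $y=y_{ij}\sigma_{ij}^\ell$, with generic coefficients. As $m/2$ and $\ell$ are coprime, $x$ and $y$ separate the points of the axes from each other and from $0$.

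Let $p$ lie on the axis $\sigma_{12}\neq0$. Near this axis, the Pl\"ucker relations express all entries of $\mu$ through $\mu_{12}$, $\mu_{1k}$ and $\mu_{2k}$ with $k\geq3$. Hence $T_p^*\cY$ has a basis formed by the differentials of $\sum\sigma_{ij}$ and of $\sigma_{1k},\sigma_{2k},\phi_{12k}$ for $k\geq3$. The Poisson bracket vanishes at $p$, so it makes $T_p^*\cY$ a Lie algebra. By Proposition~\ref{pr2.2}, this Lie algebra is $\Cset\oplus\mathfrak{sl}_2^{\oplus(d-1)}$, and $d\sigma_{1k},d\sigma_{2k}$ are opposite root vectors in the summand labeled by $k$.

The differentials of the elements of $\cP$ form a Lie subalgebra. It contains $dx$ and $dy$, which are generic combinations of the central element and these root vectors. So it projects onto each copy of $\mathfrak{sl}_2$. No two projections are related by an isomorphism, since the components of $dx$ have distinct Killing norms. Thus the subalgebra contains $\mathfrak{sl}_2^{\oplus(d-1)}$. It is all of $T_p^*\cY$, because $dx$ has a nonzero central component.
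\end{proof}

If two elements of $A$ have symbols $x$ and $y$ as in Proposition~\ref{pr6.2}, then the algebra $B$ which they generate satisfies $\operatorname{gr}B\supseteq\cP$. Hence $B$ has finite codimension in $A$, whatever the terms of lower degree are.

\section{The number of generators}\label{se7}

It remains to remove the finite-dimensional obstructions. The next two lemmas are standard arguments about finite-dimensional algebras. Codimension estimates for non-generating tuples are used in a similar way in \cite{FRW}.

\begin{Lemma}\label{le7.1}
A subalgebra $B\subset A$ of finite codimension contains an ideal of $A$ of finite codimension. If $B\neq A$, then either $B$ acts reducibly on a simple $A$-module, or $B$ is annihilated by a nonzero derivation of $A$ into a simple bimodule.
\end{Lemma}

\begin{proof}
The set $\{b\in B:bA\subset B\}$ is a right ideal of $A$ of finite codimension, so it contains a two-sided ideal of finite codimension. Pass to the quotient $\bar B\subset\bar A$, and let $\mathfrak r$ be the radical of $\bar A$. Assume that $B$ acts irreducibly on all simple modules. If two nonisomorphic simple modules become isomorphic over $B$, then the isomorphism defines an inner derivation with the required property.

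Otherwise $\bar B+\mathfrak r=\bar A$, by the density theorem. Since $\bar B\neq\bar A$, the ideal $(\bar B\cap\mathfrak r)+\mathfrak r^2$ is properly contained in $\mathfrak r$. Let $\mathfrak n$ be a maximal subbimodule of $\mathfrak r$ containing it. Then $\bar A/\mathfrak n$ is the direct sum of the image of $B$ and the simple square-zero ideal $\mathfrak r/\mathfrak n$. The projection onto this ideal is the required derivation.
\end{proof}

Let $r\geq2$, and let $\Omega\subset A^r$ be a finite-dimensional subspace. Consider simple modules $V,V'$, with dimensions $v,v'$, energies $h,h'$ and annihilators $\fm,\fm'$, and put $E=\Hom(V',V)$. Let $\Omega_V$ be the set of tuples in $\Omega$ which act reducibly on $V$. Let $\Omega_{V,V'}$ be the set of tuples which act irreducibly on $V$ and $V'$, and are annihilated by a nonzero derivation $A\to E$.

\begin{Lemma}\label{le7.2}
Suppose that $\Omega$ maps onto $(A/\fm\fm')^r$. Then $\Omega_V$ is empty if $v=1$, and has codimension at least $v-1$ otherwise. The set $\Omega_{V,V'}$ is the union of
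\begin{enumerate}[{\rm (i)}]
\item a set of codimension greater than $v^2$, which is empty unless $v=v'$, and
\item a set of codimension greater than $r\dim E-\de_{d+1}(E)$, which is empty unless $h=h'$.
\end{enumerate}
The statements about emptiness hold for every $\Omega$.
\end{Lemma}

\begin{proof}
The tuples with an invariant subspace of dimension $j$ have codimension at least $(r-1)j(v-j)$. For (i), we take the tuples in $\Omega_{V,V'}$ over which $V\not\cong V'$ become isomorphic. Their codimension is at least $rv^2-(v^2-1)$.

Every other tuple in $\Omega_{V,V'}$ generates $A/(\fm\cap\fm')$, so no nonzero inner derivation annihilates it. By \eqref{5.1}, this forces $h=h'$. The bimodule $\mathfrak r=(\fm\cap\fm')/\fm\fm'$ is isomorphic to $E^q$ for some $q$. By Wedderburn's principal theorem, restriction to $\mathfrak r$ identifies the derivations modulo the inner ones with the space $\Cset^q$ of bimodule maps $\mathfrak r\to E$. Evaluation on the tuple gives a linear map from $\Cset^q$ to the quotient of $E^r$ by the values of the inner derivations. This quotient has dimension $r\dim E-\de_{d+1}(E)+q$. Adding an element of $\mathfrak r^r$ to the tuple changes this map by an arbitrary linear map. The noninjective maps have codimension at least $r\dim E-\de_{d+1}(E)+1$, which gives (ii).
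\end{proof}

We can now determine the number of generators.

\begin{Theorem}\label{th7.3}
Let $d\geq2$, and suppose that $\ga_k\neq\pm1$ for all $k$. Then the smallest number of generators of the real associative algebra $\td$ is
\[
r=\max\{2,\ka\},\qquad\text{where }\ka=\#\{k:\ga_k=0\}.
\]
\end{Theorem}

\begin{proof}
\emph{The lower bound.} At least two generators are needed, since $A$ is not commutative. If $\ga_k=0$, then $a_k=-\frac12$ is a double root in Proposition~\ref{pr2.1}(iii), and it can be perturbed freely over the dual numbers. All $a_i$ are nonzero and $d+1\geq3$, so this produces $\ka$ independent derivations at one character. A derivation is determined by its values on generators. Hence at least $\ka$ generators are needed.

\emph{The upper bound for $d=2$.} By Proposition~\ref{pr3.1}, and because $X,Y,Z$ always generate, only the case $c_1=c_2=c_3=c\neq\frac14$ remains. Let $B$ be generated by $X$ and $Y'=Y+\alpha H_3$, where $\alpha$ is a generic real number. By \eqref{2.6},
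\[
\cT_{12}(Y')=(X+c)\bigl((1+2\alpha)H_3-X\bigr),
\]
so $(X+c)H_3\in B$. Substituting $Y=Y'-\alpha H_3$ in $\cT_{23}(X)=(Y+c)(H_3-Y)$ gives $\alpha(1+\alpha)H_3^2\in B+BH_3$. Hence $A=B+BH_3$, and $B$ contains the ideal generated by $X+c$. By \eqref{2.8}, the quotient by this ideal is a product of two finite-dimensional algebras. Each of them is generated by $Y$, and $H_3$ takes different scalar values on them. So $Y'$ generates the quotient, and $B=A$.

\emph{The upper bound for $d\geq3$.} By Proposition~\ref{pr6.2} and Lemma~\ref{le7.1}, some tuple $\omega_0\in A^r$ generates a subalgebra containing an ideal $I_0$ of finite codimension. The automorphisms of $\Cset$ over $\Bbbk$ act semilinearly on $A$, fixing the $T_{ij}$, and they are transitive on $\Cset\setminus\Bbbk$. By \eqref{6.1}, the dimensions of all simple modules with energy outside $\Bbbk$ therefore have a common bound $v_0$. We take $v_0\geq\dim A/I_0$.

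Let $A_{\leq j}$ denote the terms of the filtration, and put $\Omega=A_{\leq m}\times(A_{\leq2\ell})^{r-1}$, with $m$ and $\ell$ as in Proposition~\ref{pr6.2}. Take them so large that $\omega_0\in\Omega$, and that $\Omega$ maps onto $(A/\fm\fm')^r$ whenever $v,v'\leq v_0$. This is possible because the algebras $A/\fm\fm'$ have dimension at most $2v_0^2+rv_0^4$, so they are spanned by words of bounded length. We use coordinates on $\Omega$ coming from a basis of products of the $T_{ij}$ and $F_{ijk}$, compatible with the filtration.

Choose $\omega\in\Omega$ whose coordinates are real and algebraically independent over $\Bbbk$. Its entries lie in $\td$, and by Proposition~\ref{pr6.2} they generate a subalgebra $B\subset A$ of finite codimension. Suppose that $B\neq A$. By Lemma~\ref{le7.1}, $\omega$ lies in a set $\Omega'$ of the form $\Omega_V$ or $\Omega_{V,V'}$; in the first case we put $V'=V$.

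Let $t\leq2$ be the transcendence degree of $\Bbbk(h,h')$ over $\Bbbk$. By \eqref{6.1}, the locally closed set $\Omega'$ has finitely many conjugates over $\Bbbk(h,h')$, so it is defined over the algebraic closure of this field. Since it contains $\omega$,
\begin{equation}\label{7.1}
\operatorname{codim}\Omega'\leq t.
\end{equation}

Let $t=0$. If $v,v'\leq v_0$, then Lemma~\ref{le7.2} and Proposition~\ref{pr5.5}(i) contradict \eqref{7.1}. Suppose that $v>v_0$; the case $v'>v_0$ is dual. Then $I_0$ maps onto $\End(V)$, so $\omega_0$ acts irreducibly on $V$. A derivation $D:A\to E$ which annihilates $\omega_0$ vanishes on $I_0$. Hence $I_0D(A)=0$, and $D=0$. These two properties of $\omega_0$ are Zariski open, which again contradicts \eqref{7.1}.

Let $t>0$. If $h=h'$, then $t=1$, and $3\leq v,v'\leq v_0$ by Proposition~\ref{pr5.5}(ii). The same proposition and Lemma~\ref{le7.2} give $\operatorname{codim}\Omega'\geq2$. If $h\neq h'$, then only the set in Lemma~\ref{le7.2}(i) can occur. Thus $3\leq v=v'\leq v_0$, and $\operatorname{codim}\Omega'>9$. Both cases contradict \eqref{7.1}, and therefore $B=A$.
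\end{proof}

\begin{Remark}\label{re7.4}
The formula in Theorem~\ref{th7.3} does not hold for all parameters. If every $\ga_k$ equals $\pm1$, then the maps $\pi_{\{i,j\}}:A\to\Cset[T_{ij}]$ give $\binom{d+1}{2}$ independent derivations at the character where all $T_{ij}$ vanish. In this case exactly $\binom{d+1}{2}$ generators are needed. We have not determined the number when only some of the $\ga_k$ equal $\pm1$. We also do not know whether, for $d\geq3$ and generic parameters, the two generators can be chosen of second order.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{CGPV} N.~Cramp\'e, J.~Gaboriaud, L.~Poulain d'Andecy and L.~Vinet, \emph{Racah algebras, the centralizer $Z_n(\mathfrak{sl}_2)$ and its Hilbert--Poincar\'e series}, Ann. Henri Poincar\'e 23 (2022); arXiv:2105.01086.

\bibitem{DGVV} H.~De Bie, V.~X.~Genest, W.~van de Vijver and L.~Vinet, \emph{A higher rank Racah algebra and the $\mathbb{Z}_2^n$ Laplace--Dunkl operator}, J. Phys. A 51 (2018), 025203; arXiv:1610.02638.

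\bibitem{DV} H.~De Bie and W.~van de Vijver, \emph{A discrete realization of the higher rank Racah algebra}, Constr. Approx. 52 (2020), 1--29; arXiv:1808.10520.

\bibitem{ES} P.~Etingof and T.~Schedler, \emph{Poisson traces and $D$-modules on Poisson varieties}, with an appendix by I.~Losev, Geom. Funct. Anal. 20 (2010), 958--987; arXiv:0908.3868.

\bibitem{FRW} U.~A.~First, Z.~Reichstein and B.~Williams, \emph{On the number of generators of an algebra over a commutative ring}, arXiv:2012.07900.

\bibitem{GI} J.~S.~Geronimo and P.~Iliev, \emph{Bispectrality of multivariable Racah--Wilson polynomials}, Constr. Approx. 31 (2010), 417--457.

\bibitem{HB} H.-W.~Huang and S.~Bockting-Conrad, \emph{Finite-dimensional irreducible modules of the Racah algebra at characteristic zero}, SIGMA 16 (2020), 018.

\bibitem{I1} P.~Iliev, \emph{The generic quantum superintegrable system on the sphere and Racah operators}, Lett. Math. Phys. 107 (2017), 2029--2045; arXiv:1608.04590.

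\bibitem{I2} P.~Iliev, \emph{Symmetry algebra for the generic superintegrable system on the sphere}, J. High Energy Phys. 2018, no.~2, 044; arXiv:1712.06422.

\bibitem{IX} P.~Iliev and Y.~Xu, \emph{Hahn polynomials on polyhedra and quantum integrability}, Adv. Math. 364 (2020), 107032; arXiv:1707.03843.

\bibitem{KMP1} E.~G.~Kalnins, W.~Miller, Jr. and S.~Post, \emph{Wilson polynomials and the generic superintegrable system on the $2$-sphere}, J. Phys. A 40 (2007), 11525--11538.

\bibitem{KMP2} E.~G.~Kalnins, W.~Miller, Jr. and S.~Post, \emph{Two-variable Wilson polynomials and the generic superintegrable system on the $3$-sphere}, SIGMA 7 (2011), 051.

\bibitem{P} S.~Post, \emph{Racah polynomials and recoupling schemes of $\mathfrak{su}(1,1)$}, SIGMA 11 (2015), 057.

\bibitem{T} F.~Takens, \emph{Detecting strange attractors in turbulence}, in: Dynamical Systems and Turbulence, Warwick 1980, Lecture Notes in Math. 898, Springer, 1981, 366--381.

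\end{thebibliography}

\end{document}
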